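\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry}
\setenumerate[1]{label=\textup{(\roman*)}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\boE}{\mathcal{E}}
\newcommand{\boS}{\mathcal{S}}
\newcommand{\boC}{\mathcal{C}}
\newcommand{\wh}{\widehat}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\Emin}{E_{\min}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title{Existence and stability of traveling waves for the nonlocal Gross--Pitaevskii equation in dimensions two and three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

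\begin{abstract}
We study the Gross--Pitaevskii equation with a positive definite nonlocal interaction and constant density at infinity. In the plane, we prove that the energy has a minimizer under a momentum constraint for every momentum above a sharp threshold. The minimizers form an orbitally stable set of traveling waves, slower than the Landau speed. In dimension three, the same holds for every large momentum, and above the threshold compactness can only be lost at the Landau speed. The interaction need not be close to a Dirac mass: Gaussian, roton and dipolar kernels are allowed. The concavity argument of the local theory is replaced by a binding mechanism: two distant minimizers with the same speed, below the Landau speed, attract each other in some direction.
\end{abstract}

\noindent\emph{Keywords:} Nonlocal Gross--Pitaevskii equation, traveling waves, orbital stability, Landau speed, rotons, dipolar gases, concentration-compactness.

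\noindent\emph{Mathematics Subject Classification:} 35Q55; 35J20; 35C07; 35B35.

\section{Introduction}
\subsection{The problem}

A Bose gas with interaction potential $\W$ and unit density at infinity is described, in the mean-field regime, by the equation
\begin{equation}\label{NGP}
i\partial_t\Psi=\Delta\Psi+\Psi\big(\W*(1-|\Psi|^2)\big)\quad\text{in }\R^N\times\R .
\end{equation}
In this paper $N\in\{2,3\}$. We work in the space
\[
\boE=\{u\in H^1_\loc(\R^N;\C):\ \nabla u\in L^2(\R^N),\ 1-|u|^2\in L^2(\R^N)\}.
\]
Writing $\eta=1-|u|^2$, the conserved energy and momentum are
\[
E(u)=\frac12\int|\nabla u|^2+\frac14\int(\W*\eta)\eta,
\qquad p(u)=\frac12\int\langle i\partial_1u,u-1\rangle .
\]
The second formula makes sense for $u\in1+H^1$, and is extended to $\boE$ in Section~\ref{sec:id}. The profile of a traveling wave $\Psi=u(x_1-ct,x_\perp)$ solves
\begin{equation}\label{TW}\tag{$S(\W,c)$}
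ic\,\partial_1u+\Delta u+u\big(\W*(1-|u|^2)\big)=0\quad\text{in }\R^N .
\end{equation}

For the contact interaction $\W=\delta_0$, Jones, Putterman and Roberts \cite{JR,JPR} computed branches of such waves, which include vortex pairs and vortex rings, and predicted which ones are stable. Slow waves were constructed in \cite{BS,BOS}. B\'ethuel, Gravejat and Saut \cite{BGS} obtained minimizers of the energy at fixed momentum, and Chiron and Mari\c{s} \cite{CM} proved the compactness of minimizing sequences and orbital stability. Existence at every subsonic speed is due to Mari\c{s} \cite{Ma} for $N\ge3$. For $N=2$ it was recently proved by Gui, Lai, Qin and Wei \cite{GLQW}, after the almost everywhere result of Bellazzini and Ruiz \cite{BeRu}.

The contact interaction cannot describe rotons or dipolar forces. For this reason Pomeau and Rica \cite{PR} and Berloff and Roberts \cite{BR} used nonlocal models, and vortex rings were computed in \cite{BR}. In dimensions $N\geq 2$, de Laire solved the Cauchy problem \cite{dL1} and proved nonexistence results for supersonic waves \cite{dL2}. In dimension one, de Laire and Mennuni \cite{dLM} constructed stable minimizers, under a condition on the complex extension of $\wh\W$ that excludes the Gaussian. Then de Laire and L\'opez-Mart\'inez \cite{dLL} found dark solitons for almost every speed in a subsonic interval, for a much larger class of kernels, and left their stability open (see \cite{dLDL} for numerics). We know of no published result on minimizers, or on the stability of traveling waves, for a nonlocal $\W$ and $N\ge2$.

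The main obstacle is the strict subadditivity of the minimal energy as a function of the momentum. In \cite{BGS,CM,dLM} it comes from concavity, which is proved by reflecting functions across a hyperplane. For a general kernel, a reflection changes the interaction energy by a term of unknown sign, and a dilation changes the kernel itself. Our purpose is to prove existence and stability without any concavity.

\subsection{Main results}
The following two hypotheses are in force throughout the paper.
\begin{enumerate}[label=(H\arabic*),start=0]
\item\label{H0} $\W$ is a real even tempered distribution with $\wh\W\in L^\infty(\R^N)$ and $\wh\W\ge0$.
\item\label{H1} There is a positive definite quadratic form $Q$ such that $\wh\W(\xi)-Q(\xi/|\xi|)\to0$ as $\xi\to0$.
\end{enumerate}
Condition \ref{H1} holds when $\wh\W$ is continuous and positive at the origin. In that case the speed of sound is $c_s=(2\wh\W(0))^{1/2}$. The form $Q$ is there to allow dipolar kernels. The Bogoliubov dispersion relation defines the \emph{Landau speed} in the direction $x_1$,
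\[
c_L=\operatorname*{ess\,inf}_{\xi\in\R^N}\frac{(|\xi|^4+2\wh\W(\xi)|\xi|^2)^{1/2}}{|\xi_1|}\in(0,\infty).
\]
If $c_s$ is defined, then $c_L\le c_s$, and the inequality is strict for a deep enough roton. We set
\[
\Emin(q)=\inf\{E(u):u\in\boE,\ p(u)\ge q\},\qquad
\boS_q=\{u\in\boE:\ p(u)\ge q,\ E(u)=\Emin(q)\}.
\]
We shall see that, for $q>0$, every $u\in\boS_q$ is a smooth nonconstant solution to \eqref{TW} for some $c\in[0,c_L]$, and that $p(u)=q$ if $c>0$. Moreover, there is a threshold $q_*\in[0,\infty)$ such that
\begin{equation}\label{qstar}
\Emin(q)=c_Lq\ \text{ for }0\le q\le q_*,\qquad \Emin(q)<c_Lq\ \text{ for }q>q_* .
\end{equation}
As in \cite{CM}, we use a semi-distance on $\boE$, namely
\[
d(u,v)=\norm{\nabla u-\nabla v}_{L^2}+\norm{|u|^2-|v|^2}_{L^2}.
\]
A sequence is \emph{minimizing} for $q$ if $E(u_n)\to\Emin(q)$ and $\liminf p(u_n)\ge q$. We say that $(\boC_q)$ holds if for every such sequence there are $u\in\boS_q$ and $y_n\in\R^N$ with $d(u_n(\cdot+y_n),u)\to0$ along a subsequence. In particular, $(\boC_q)$ implies that $\boS_q\neq\emptyset$.

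In the plane we only need a one-sided regularity condition, which holds for every bounded $\wh\W$ of class $C^2$.
\begin{enumerate}[label=(H\arabic*),start=2]
\item\label{H2} $\wh\W$ is continuous, and for each $\xi$ there is $C$ such that $\wh\W(\xi+h)+\wh\W(\xi-h)-2\wh\W(\xi)\le C|h|^2$ for all $h$.
\end{enumerate}

\begin{theorem}\label{thm:plane}
Let $N=2$ and assume \ref{H2}.
\begin{enumerate}
\item For every $q>q_*$, property $(\boC_q)$ holds, and the elements of $\boS_q$ have speeds in $[0,c_L)$.
\item For $0<q<q_*$, the set $\boS_q$ is empty.
\item If $c_L=c_s$, then $q_*=0$.
\end{enumerate}
\end{theorem}

This theorem rests on the following criterion, which needs no regularity of $\wh\W$ away from the origin.

\begin{theorem}\label{thm:general}
Let $N\in\{2,3\}$ and $q>q_*$. If $(\boC_q)$ fails, then the left derivative of $\Emin$ at $q$ equals $c_L$, and there are $q'\in(0,q)$ and $u\in\boS_{q'}$ whose speed is exactly $c_L$.
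\end{theorem}

To exclude this alternative for large momenta, we use the next condition. It holds when $\xi\cdot\nabla\wh\W$ is bounded from below.
\begin{enumerate}[label=(H\arabic*),start=3]
\item\label{H3} There is $C$ such that $\wh\W(\xi/\lambda)\le\wh\W(\xi)+C(\lambda-1)$ for all $\lambda\ge1$ and $\xi\ne0$.
\end{enumerate}

\begin{theorem}\label{thm:large}
Let $N\in\{2,3\}$ and assume \ref{H3}. Then $(\boC_q)$ holds for every sufficiently large $q$. As $q\to\infty$, the speed of $u$ and $\inf|u|$ tend to zero, uniformly for $u\in\boS_q$.
\end{theorem}

All these sets of traveling waves are orbitally stable.

\begin{theorem}\label{thm:stab}
Assume that convolution with $\W$ is bounded on $L^3(\R^N)$. Let $q>0$ satisfy $(\boC_q)$. For every $\varepsilon>0$ there is $\delta>0$ such that, if $\Psi_0\in\boE$ and $d(\Psi_0,\boS_q)<\delta$, then the global solution to \eqref{NGP} with initial datum $\Psi_0$ satisfies
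\[
\sup_{t\in\R}d(\Psi(t),\boS_q)<\varepsilon .
\]
\end{theorem}

The $L^3$ assumption only serves to apply the Cauchy theory in \cite{dL1}. The constraint is written as an inequality because we do not know that the minimal energy at fixed momentum is monotone for every kernel. A simple condition forces equality.
\begin{enumerate}[label=(H\arabic*),start=4]
\item\label{H4} There is $\gamma<N$ such that $\wh\W(\lambda\xi)\le\lambda^\gamma\wh\W(\xi)$ for all $\lambda\ge1$ and $\xi\ne0$.
\end{enumerate}

\begin{proposition}\label{prop:exact}
Assume \ref{H4}, and let $q>0$ satisfy $(\boC_q)$. Then every $u\in\boS_q$ has positive speed and momentum exactly $q$.
\end{proposition}

We now describe the proofs. If a minimizing sequence splits into two pieces, these are traveling waves $u$ and $\tilde u$ with a common speed. We test the problem with the product $u\,\tilde u(\cdot-a)$. An exact identity shows that the interaction behaves, in a weak sense, like $\Omega(a/|a|)|a|^{-N}$ for large $a$. The function $\Omega$ has zero mean on the sphere, and an algebraic argument shows that it is not identically zero. Hence it is negative somewhere, and splitting is not optimal. Compactness may also be lost by emission of small waves, which forces the remaining wave to move at the Landau speed. In the plane, the same far field acts on a roton as a potential $\Omega(x/|x|)|x|^{-2}$, and this contradicts minimality.

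Several ingredients have known counterparts. For $\W=\delta_0$, the dipolar far field was predicted in \cite{JR} and established by Gravejat \cite{Gr2}. The Fourier identity for $\eta$ and the treatment of the sonic speed follow \cite{Gr1,dL2,dLL}. Binding by long-range forces, obtained through an average over positions or orientations, is classical for molecules \cite{LT,AL}. The test functions showing that a planar potential of degree $-2$ with zero mean has infinitely many bound states are also known, see e.g.\ \cite{CS}. The general scheme is that of Lions \cite{Li} and Cazenave and Lions \cite{CL}.

Some questions remain open. For $N=3$, we do not know whether $(\boC_q)$ holds for all $q>q_*$. We prove stability of the set $\boS_q$, and not uniqueness of its elements. The speed is a Lagrange multiplier and is not prescribed. Finally, the binding mechanism uses $N\ge2$, so it does not settle the one-dimensional question in \cite{dLL}.

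\subsection{Examples}
For $\lambda>0$, consider the Gaussian and Yukawa kernels
\begin{equation}\label{ex1}
\wh\W(\xi)=e^{-\lambda|\xi|^2},\qquad \wh\W(\xi)=(1+\lambda|\xi|^2)^{-1}.
\end{equation}
A kernel of Berloff--Roberts type, with the parameters used in \cite{dLM,dLL} to produce a maxon and a roton, is
\begin{equation}\label{ex2}
\wh\W(\xi)=(1-36|\xi|^2+2687|\xi|^4)\,e^{-30|\xi|^2}.
\end{equation}
A three-dimensional dipolar gas, polarized along an arbitrary unit vector $e$, corresponds to
\begin{equation}\label{ex3}
\wh\W(\xi)=1+\epsilon\Big(3\frac{(e\cdot\xi)^2}{|\xi|^2}-1\Big),\qquad -\frac12<\epsilon<1 .
\end{equation}

\begin{theorem}\label{thm:ex}
In each of the following cases, $\boS_q$ is a nonempty orbitally stable set of traveling waves, with momentum $q$ and speeds in $(0,c_L)$.
\begin{enumerate}
\item $N=2$, $\W$ is given by \eqref{ex1} or \eqref{ex2}, and $q>q_*$. For \eqref{ex1} with $\lambda\le1/2$, we have $q_*=0$.
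\item $N=3$, $\W$ is given by \eqref{ex1}, \eqref{ex2} or \eqref{ex3}, and $q$ is large enough.
\end{enumerate}
\end{theorem}

\subsection{Notation}
We write $\langle z,w\rangle=\Re(z\bar w)$, $\norm{\cdot}_r$ for the $L^r$ norm, and $\wh f(\xi)=\int e^{-ix\cdot\xi}f$. For $\xi\neq0$, we set $\omega=\xi/|\xi|$ and denote by $\Pi$ the orthogonal projection onto $\xi^\perp$. To $u\in\boE$ we attach
\[
\eta=1-|u|^2,\qquad V=\W*\eta,\qquad j=\Im(\bar u\nabla u),
\]
and the same letters carry a tilde for $\tilde u$. We put $J_c=E-cp$ and
\[
M_c(\xi)=|\xi|^2+2\wh\W(\xi)-c^2\omega_1^2,\qquad D_c(\xi)=2Q(\xi)-c^2\xi_1^2 .
\]
By \ref{H0} and \ref{H1}, $M_0$ is bounded below by a positive constant, and $M_c(\xi)-D_c(\omega)\to0$ as $\xi\to0$. Also $M_c\ge(1-c^2/c_L^2)M_0$. Hence, for $0\le c<c_L$, the function $M_c$ is bounded below by a positive constant and the form $D_c$ is positive definite.

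\section{Some identities}\label{sec:id}
\subsection{Energy and momentum}
Since $\wh\W$ may decay at infinity, we first check that the energy controls $\eta$. Applying the H\"older and Sobolev inequalities on unit cubes $K$ and summing, we have
\begin{equation}\label{cubes}
\norm{f}_4^4\le C\sup_K\norm{f}_{L^2(K)}\,\norm{f}_{H^1}^3 .
\end{equation}

\begin{lemma}\label{lem:coer}
For all $u\in\boE$, we have $\norm{\eta}_2^2\le C\big(E(u)+E(u)^{7/4}\big)$.
\end{lemma}
\begin{proof}
Write $E=E(u)$ and $\rho=|u|$. By \ref{H1}, $\wh\W$ is bounded away from zero on a ball centered at the origin. Take a Schwartz function $\chi\ge0$ of integral one, with $\wh\chi$ supported in this ball. Then $\norm{\chi*\eta}_2+\norm{\chi*\eta}_\infty\le CE^{1/2}$. Since $\chi*\rho^2=1-\chi*\eta$, the integral of $\rho^2$ over any unit cube is at most $C(1+E^{1/2})$. For $\delta_y=\rho(\cdot-y)-\rho$, we deduce from \eqref{cubes} that
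\[
\norm{\delta_y}_{H^1}\le C(1+|y|)E^{1/2},\qquad
\norm{\delta_y}_4^4\le C(1+|y|)^3(1+E^{1/4})E^{3/2}.
\]
As $\rho\le1+|\eta|^{1/2}$, we have $|\eta(\cdot-y)-\eta|\le|\delta_y|(2\rho+|\delta_y|)\le\frac12|\eta|+2|\delta_y|+3\delta_y^2$. Averaging in $y$ gives
\[
\tfrac12|\eta|\le|\chi*\eta|+\int\chi(y)\big(2|\delta_y|+3\delta_y^2\big)\,dy .
\]
By Minkowski's inequality, $\norm{\eta}_2\le C(E^{1/2}+E^{3/4}+E^{7/8})$.
\end{proof}

The next lemma is a uniform version of a known description of $\boE$ (see \cite{Ge,CM}). It is proved in the appendix.

\begin{lemma}\label{lem:lift}
Let $\{u_n\}\subset\boE$ have bounded energy. Along a subsequence,
\[
u_n=e^{i\phi_n}(1+v_n),
\]
where $\phi_n$ is real and smooth, $\{\nabla\phi_n\}$ is bounded in $H^k$ for every $k$, and $\{v_n\}$ is bounded in $H^1$. If no subsequence of translates $u_n(\cdot+y_n)$ converges in $L^2_\loc$ to a nonconstant function, we may also require that $\norm{\nabla\phi_n}_4+\norm{v_n}_4\to0$.
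\end{lemma}

In particular, each $u\in\boE$ has the form $e^{i\phi}(1+v)$, and $\boE+H^1\subset\boE$. Call a vector field $G\in L^1$ \emph{admissible} for $u$ if $j+G$ is curl-free. One such field is
\begin{equation}\label{G}
G=\eta\nabla\phi-\Im(\bar v\nabla v),\qquad\text{since}\quad j+G=\nabla(\phi+\Im v).
\end{equation}
We define
\[
P(u)=\frac12\int G\in\R^N,\qquad p(u)=P_1(u).
\]
This does not depend on $G$. Indeed, the Fourier transform of an integrable curl-free field is continuous and parallel to $\xi$, so it vanishes at the origin because $N\ge2$. Up to normalization, $p$ is the momentum used in \cite{CM}.

For $h\in H^1$, we have $j(u+h)=j(u)+2\Im(\bar h\nabla u)+\Im(\bar h\nabla h)+\nabla\Im(\bar uh)$. Hence
\begin{equation}\label{p+h}
p(u+h)=p(u)+\int\langle i\partial_1u,h\rangle+\frac12\int\langle i\partial_1h,h\rangle .
\end{equation}
Thus $E$ and $p$ are continuous polynomials on $u+H^1$, and \eqref{TW} reads $J_c'(u)=0$. Note also that $p(u(\cdot/\lambda))=\lambda^{N-1}p(u)$.

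\subsection{Traveling waves and their products}
By \cite[Lemma 2.1]{dL2}, when $\wh\W\in L^\infty$ and $N\in\{2,3\}$, every solution $u\in\boE$ to \eqref{TW} is smooth and bounded, and $\eta,\nabla u\in H^k$ for all $k$. In particular $j\in L^2$.

Given $c\geq 0$, $m\in\R$ and $P\in\R^N$, we introduce the quadratic form
\[
s_{m,P}(\xi)=(m-2cP_1)|\xi|^2+2c\,\xi_1(P\cdot\xi).
\]

\begin{lemma}\label{lem:fourier}
Let $u\in\boE$ be a nonconstant solution to \eqref{TW}, and let $G$ be admissible. Set $f=|\nabla u|^2+\eta V$ and $m=\int f$. Then $m>0$ and
\begin{gather}
-\tfrac12\Delta\eta+V=f+cj_1,\label{re}\\
\wh j=\frac c2\,\omega_1\omega\,\wh\eta-\Pi\wh G,\qquad M_c\,\wh\eta=2S,\quad\text{where } S=\wh f-c\,(\Pi\wh G)_1 .\label{four}
\end{gather}
The function $S$ is bounded, and $S(\xi)-s_{m,P(u)}(\omega)\to0$ as $\xi\to0$.
\end{lemma}
\begin{proof}
We have $m>0$ because $\wh\W\ge0$. Multiply \eqref{TW} by $\bar u$. The real part is \eqref{re}, and the imaginary part is $\operatorname{div}j=\frac c2\partial_1\eta$. The latter, together with $\Pi(\wh j+\wh G)=0$, gives the formula for $\wh j$. Inserting it into \eqref{re} gives $M_c\wh\eta=2S$. Finally, $f,G\in L^1$, with $\wh f(0)=m$ and $\wh G(0)=2P(u)$.
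\end{proof}

\begin{lemma}\label{lem:product}
Let $u,\tilde u\in\boE$ solve \eqref{TW} with the same $c$, and let $U=u\tilde u$. Then $U\in\boE$ and
\begin{gather}
p(U)=p(u)+p(\tilde u)+\frac12\int(\tilde\eta j_1+\eta\tilde\jmath_1),\label{prodp}\\
\begin{split}
J_c(U)=J_c(u)+J_c(\tilde u)&+\int\Big(j\cdot\tilde\jmath-\frac14\nabla\eta\cdot\nabla\tilde\eta-\frac12V\tilde\eta\Big)\\
&+\frac14\int\big(\W*(\eta\tilde\eta)\big)\eta\tilde\eta,
\end{split}\label{prodJ}\\
ic\,\partial_1U+\Delta U+U\big(\W*(1-|U|^2)\big)=2\sum_{k}\partial_ku\,\partial_k\tilde u-U\big(\W*(\eta\tilde\eta)\big).\label{prodeq}
\end{gather}
\end{lemma}
\begin{proof}
We have $1-|U|^2=\eta+\tilde\eta-\eta\tilde\eta$, which gives \eqref{prodeq}. Also $j(U)=(1-\tilde\eta)j+(1-\eta)\tilde\jmath$, so that $G+\tilde G+\tilde\eta j+\eta\tilde\jmath$ is admissible for $U$. This gives \eqref{prodp}. Since $\bar u\nabla u=-\frac12\nabla\eta+ij$,
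\[
|\nabla U|^2=(1-\tilde\eta)|\nabla u|^2+(1-\eta)|\nabla\tilde u|^2+\tfrac12\nabla\eta\cdot\nabla\tilde\eta+2j\cdot\tilde\jmath .
\]
Expanding the interaction energy, we find that $J_c(U)-J_c(u)-J_c(\tilde u)$ equals
\begin{multline*}
\int\Big(j\cdot\tilde\jmath+\frac14\nabla\eta\cdot\nabla\tilde\eta+\frac12V\tilde\eta\Big)+\frac14\int\big(\W*(\eta\tilde\eta)\big)\eta\tilde\eta\\
-\frac12\int\tilde\eta(f+cj_1)-\frac12\int\eta(\tilde f+c\tilde\jmath_1).
\end{multline*}
By \eqref{re} and the parity of $\W$, each of the last two terms equals $-\int(\frac14\nabla\eta\cdot\nabla\tilde\eta+\frac12V\tilde\eta)$. This proves \eqref{prodJ}.
\end{proof}

The following lemma describes the far field. It requires no pointwise decay estimate.

\begin{lemma}\label{lem:far}
Let $c\ge0$ be such that $D_c$ is positive definite. Let $m,\tilde m>0$ and $P,\tilde P\in\R^N$ with $P_1,\tilde P_1>0$, and define on the unit sphere
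\begin{equation}\label{Lambda}
\Lambda(\omega)=4\,(\Pi P)\cdot\tilde P-\frac{s_{m,P}(\omega)\,s_{\tilde m,\tilde P}(\omega)}{D_c(\omega)} .
\end{equation}
Let $F\in L^2(\R^N;\R)$ satisfy $\wh F(\xi)-\Lambda(\omega)\to0$ as $\xi\to0$. Then there is a smooth real function $\Omega\not\equiv0$ on the sphere, with zero mean, such that
\begin{equation}\label{blowdown}
\lim_{R\to\infty}\int F(x)\chi(x/R)\,dx=\int\frac{\Omega(x/|x|)}{|x|^N}\chi(x)\,dx
\quad\text{for all }\chi\in C_0^\infty(\R^N\setminus\{0\}).
\end{equation}
\end{lemma}
\begin{proof}
We first show that $\Lambda$ is not constant. Write $s=s_{m,P}$ and $\tilde s=s_{\tilde m,\tilde P}$. If $\Lambda$ were constant, homogeneity would give a polynomial identity
\begin{equation}\label{poly}
4(P\cdot\xi)(\tilde P\cdot\xi)D_c(\xi)+s(\xi)\tilde s(\xi)=\beta|\xi|^2D_c(\xi),\qquad\beta\in\R .
\end{equation}
Since $N\ge2$, positive definite quadratic forms are irreducible, hence prime, in $\R[\xi]$. Modulo $|\xi|^2$, the left-hand side of \eqref{poly} equals $8(P\cdot\xi)(\tilde P\cdot\xi)Q(\xi)$. Thus $Q$ is a multiple of $|\xi|^2$. Moreover $D_c$ divides $s\tilde s$, so by symmetry we may assume that $s=\lambda D_c$ with $\lambda\in\R$. As $s(e_1)=m>0$, we have $\lambda>0$. Then
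\[
2cP_1=s(e_1)-s(e_2)=\lambda\big(D_c(e_1)-D_c(e_2)\big)=-\lambda c^2,
\]
which forces $c=0$. In that case $s$, $\tilde s$ and $D_c$ are constant on the sphere, and so is $(P\cdot\omega)(\tilde P\cdot\omega)$. This function vanishes somewhere, hence everywhere. This is impossible since $P,\tilde P\ne0$.

The inverse Fourier transform of a function that is homogeneous of degree zero and smooth on the sphere is a multiple of $\delta_0$ plus $\mathrm{p.v.}\,\Omega(x/|x|)|x|^{-N}$, with $\Omega$ smooth and of zero mean \cite[Chapter III, Theorem 6]{St}. We apply this to $\Lambda$. Since $\Lambda$ is real, even and nonconstant, $\Omega$ is real and nonzero. For real $\chi$,
\[
\int F(x)\chi(x/R)\,dx=(2\pi)^{-N}\int\wh F(\xi/R)\,\overline{\wh\chi(\xi)}\,d\xi .
\]
Fix $r>0$ such that $\wh F$ is bounded on $B(0,r)$. The region $|\xi|>rR$ contributes at most $CR^{N/2}\norm{F}_2\norm{\wh\chi}_{L^2(|\xi|>rR)}$, which tends to zero. By dominated convergence, the rest tends to $(2\pi)^{-N}\int\Lambda(\omega)\overline{\wh\chi}$. This is \eqref{blowdown}.
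\end{proof}

\section{The variational formulation}
Let $X$ be the Hilbert space of pairs $z=(b,v)$, where $b\in H^1(\R^N;\R^N)$ is curl-free and $v\in H^1(\R^N;\C)$. Writing $b=\nabla\phi$, each $z$ defines $u=e^{i\phi}(1+v)\in\boE$, up to a constant phase. Set
\[
Y(z)=e^{-i\phi}\nabla u=\nabla v+ib(1+v),\qquad \eta(z)=-2\Re v-|v|^2 .
\]
By \eqref{G}, the energy and momentum of $u$ are
\[
E(z)=\frac12\int|Y(z)|^2+\frac14\int(\W*\eta(z))\eta(z),\qquad
p(z)=\frac12\int\big(\eta(z)b_1-\Im(\bar v\,\partial_1v)\big).
\]
Both are bounded on bounded subsets of $X$.

Let $z\in X$ and $z_n\wto0$ in $X$. By Rellich's theorem, the product of a fixed $L^4$ function and a weakly null sequence in $H^1$ tends to zero in $L^2$. Therefore
\begin{equation}\label{splitY}
Y(z+z_n)-Y(z)-Y(z_n)\to0,\qquad \eta(z+z_n)-\eta(z)-\eta(z_n)\to0\quad\text{in }L^2 .
\end{equation}
Since $Y(z_n)\wto0$ and $\eta(z_n)\wto0$ in $L^2$, it follows that
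\begin{equation}\label{split}
E(z+z_n)=E(z)+E(z_n)+o(1),\qquad p(z+z_n)=p(z)+p(z_n)+o(1).
\end{equation}
Next, let $\{z_n\}$ be bounded in $X$ and tend to zero in $L^4$. Put $\alpha_n=\Re v_n$ and $g_n=b_n+\nabla\Im v_n$. Only the quadratic terms survive:
\begin{equation}\label{quad}
E(z_n)=\frac1{2(2\pi)^N}\int\big(M_0|\wh\alpha_n|^2+|\wh g_n|^2\big)+o(1),\qquad
p(z_n)=-\int\alpha_n\,g_n\cdot e_1+o(1).
\end{equation}

\begin{lemma}\label{lem:alt}
Let $\{u_n\}\subset\boE$ have bounded energy.
\begin{enumerate}
\item Along a subsequence, $\{p(u_n)\}$ is bounded, and either
\begin{equation}\label{vanish}
E(u_n)\ge c_L|p(u_n)|+o(1),
\end{equation}
or some translates $u_n(\cdot+y_n)$ converge in $L^2_\loc$ to a nonconstant function.
\item If $u_n\to u$ in $L^2_\loc$, then $u\in\boE$ and, along a subsequence, there are $r_n\in\boE$ such that
\[
E(u_n)=E(u)+E(r_n)+o(1),\qquad p(u_n)=p(u)+p(r_n)+o(1).
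\]
If in addition $E(r_n)\to0$, then $p(r_n)\to0$ and $d(u_n,u)\to0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $z_n=(\nabla\phi_n,v_n)$ be given by Lemma~\ref{lem:lift}. This sequence is bounded in $X$, so $\{p(u_n)\}$ is bounded. If the second alternative in (i) fails, then \eqref{quad} applies. Since $g_n$ is curl-free, $|\wh g_n\cdot e_1|=|\omega_1||\wh g_n|$. Then \eqref{vanish} follows from $c_L|\omega_1|\le M_0^{1/2}$.

For (ii), we may assume that $z_n\wto z=(\nabla\phi,v)$ and, after adding multiples of $2\pi$, that $\phi_n\to\phi$ locally uniformly. Then $u=e^{i\phi}(1+v)$. Let $r_n$ be defined by $z_n-z$, and apply \eqref{split}.

Suppose that $E(r_n)\to0$. No translates of $r_n$ can have a nonconstant limit, so (i) gives $p(r_n)\to0$. Moreover $Y(z_n-z)\to0$ and, by Lemma~\ref{lem:coer}, $\eta(z_n-z)\to0$ in $L^2$. By \eqref{splitY}, $\eta(z_n)\to\eta(z)$ and $\nabla u_n=e^{i\phi_n}Y(z_n)\to\nabla u$ in $L^2$.
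\end{proof}

We regard $\Emin$ as a function on $\R$. It is nondecreasing, and it vanishes on $(-\infty,0]$.

\begin{lemma}\label{lem:Emin}
The function $\Emin$ is $c_L$-Lipschitz and subadditive on $\R$. Moreover,
\begin{equation}\label{growth}
\Emin(q)\le C\,q^{\frac{N-2}{N-1}}\ln q\quad\text{for }q\ge2 .
\end{equation}
Consequently, \eqref{qstar} holds for some $q_*\in[0,\infty)$.
\end{lemma}
\begin{proof}
For \eqref{growth} we use a vortex pair or ring, as in \cite{Ma}. Given $R\ge2$, let $\Sigma=\{x_1=0,\ |x_\perp|=R\}$ and $\rho=\min\{1,\operatorname{dist}(\cdot,\Sigma)\}$. Define
\[
\theta=\pi\operatorname{sgn}(x_1)\Big(1-\frac{|x_1|}{R-|x_\perp|}\Big)^+\ \text{ if }|x_\perp|<R,\qquad\theta=0\ \text{ otherwise}.
\]
Off $\{x_1=0\}$ we have $|\nabla\theta|\le C/\operatorname{dist}(\cdot,\Sigma)$. The function $u=\rho e^{i\theta}$ is Lipschitz, equals $1$ outside a compact set, and satisfies $E(u)\le CR^{N-2}\ln R$. Taking $G=-j$,
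\[
p(u)=-\frac12\int_{x_1\ne0}\rho^2\partial_1\theta=\pi\,\big|\{|x_\perp|<R\}\big|+O(R^{N-2}).
\]
This gives \eqref{growth}.

Next, let $h,\varepsilon>0$. The set $A=\{M_0^{1/2}\le(c_L+\varepsilon)|\omega_1|\}$ is bounded, symmetric and of positive measure. Choose symmetric subsets $A_n\subset A$ with $0<|A_n|\to0$, and define $z_n=(b_n,\alpha_n)\in X$ by
\[
\wh\alpha_n=t_n\mathbf 1_{A_n},\qquad \wh b_n=-\operatorname{sgn}(\omega_1)\,\omega\,M_0^{1/2}\,\wh\alpha_n,\qquad
(2\pi)^{-N}\int|\omega_1|M_0^{1/2}\,\wh\alpha_n^{\,2}=h,
\]
where the last condition fixes $t_n>0$. Since $|\omega_1|M_0^{1/2}$ is bounded below on $A$, the sequence $\{z_n\}$ is bounded in $X$. It tends to zero in $L^\infty$ because $|A_n|\to0$. By \eqref{quad}, $p(z_n)\to h$ and $\limsup E(z_n)\le(c_L+\varepsilon)h$. Applying \eqref{split} to any $z$ with $p(z)\ge q$, we get
\[
\Emin(q+h')\le\Emin(q)+(c_L+\varepsilon)h\quad\text{for all }h'<h .
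\]
Hence $\Emin$ is $c_L$-Lipschitz. Subadditivity follows from continuity and from \eqref{split}, applied to $z+\tilde z(\cdot-a)$ with $|a|\to\infty$.

Finally, $c_Lq-\Emin(q)$ is continuous, nondecreasing, zero at $q=0$, and unbounded above by \eqref{growth}. This yields \eqref{qstar}.
\end{proof}

We call $u\in\boE$ a \emph{minimizer} if $p(u)>0$ and $E(u)=\Emin(p(u))$. Since $\Emin$ is nondecreasing, the elements of $\boS_q$ are minimizers when $q>0$.

\begin{lemma}\label{lem:min}
A minimizer $u$ solves \eqref{TW} for a unique $c\in[0,c_L]$, and
\begin{equation}\label{touch}
\Emin(p(u)+t)\le E(u)+ct+O(t^2)\quad\text{as }t\to0 .
\end{equation}
Moreover, $J_c''(u)(h,h)\ge0$ for all $h\in H^1$ with $p'(u)h=0$. If $u\in\boS_q$ and $c>0$, then $p(u)=q$.
\end{lemma}
\begin{proof}
Since $u$ is nonconstant and $\nabla u\in L^2$, we have $\partial_1u\not\equiv0$. By \eqref{p+h}, there is $h_0\in C_0^\infty$ with $p'(u)h_0=1$. As $u$ minimizes $E$ on $\{p=p(u)\}$, the equation and the sign of $J_c''$ are the usual Lagrange conditions. Evaluating $E$ and $p$ along $u+th_0$ gives \eqref{touch}. Since $\Emin$ is nondecreasing and $c_L$-Lipschitz, \eqref{touch} implies that $0\le c\le c_L$. If $u\in\boS_q$ and $p(u)>q$, then $\Emin$ is constant on $[q,p(u)]$, and \eqref{touch} with $t<0$ gives $c=0$.
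\end{proof}

\section{Compactness of minimizing sequences}
\subsection{Binding of two traveling waves}
The next proposition is the main step of the paper.

\begin{proposition}\label{prop:binding}
Let $u,\tilde u\in\boE$ be nonconstant, and suppose that
\begin{equation}\label{nobinding}
E(u)+E(\tilde u)\le\Emin\big(p(u)+p(\tilde u)\big).
\end{equation}
Then $u$ and $\tilde u$ are minimizers, and both have speed $c_L$.
\end{proposition}
\begin{proof}
By subadditivity, $E(u)=\Emin(p(u))$ and $E(\tilde u)=\Emin(p(\tilde u))$. These energies are positive, hence so are the momenta. Thus $u$ and $\tilde u$ are minimizers, with speeds $c$ and $\tilde c$. By \eqref{nobinding}, subadditivity and \eqref{touch},
\[
E(u)+E(\tilde u)\le\Emin(p(u)+t)+\Emin(p(\tilde u)-t)\le E(u)+E(\tilde u)+(c-\tilde c)t+O(t^2).
\]
Therefore $c=\tilde c$. We assume that $c<c_L$ and derive a contradiction.

Denote by a subscript $a$ the translation $x\mapsto x-a$ of the argument. Set $U_a=u\,\tilde u_a$ and
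\begin{gather*}
I(a)=\int\Big(j\cdot\tilde\jmath_a-\frac14\nabla\eta\cdot\nabla\tilde\eta_a-\frac12V\tilde\eta_a\Big),\qquad
\delta(a)=\frac12\int(\tilde\eta_a\,j+\eta\,\tilde\jmath_a)\cdot e_1,\\
r(a)=\big\lVert|\nabla u|\,|\nabla\tilde u_a|\big\rVert_2+\norm{\eta\tilde\eta_a}_2 .
\end{gather*}
By Fubini's theorem, $r\in L^2(\R^N)$. The function $\delta$ is a sum of convolutions of $L^2$ functions, so $\delta(a)\to0$ as $|a|\to\infty$. Since $M_c$ is bounded below, \eqref{four} shows that the Fourier transforms of $\eta$ and $\tilde\eta$ are bounded. Hence $\delta\in L^2(\R^N)$ as well.

\emph{Step 1: a lower bound for $I$.} Take $h_0\in C_0^\infty$ with $p'(u)h_0=1$, and let $k_a=h_0\tilde u_a$. The functions $k_a$ are bounded in $H^1$, and
\[
p'(U_a)k_a=\int|\tilde u_a|^2\langle i\partial_1u,h_0\rangle+\int\langle iu\,\partial_1\tilde u_a,h_0\tilde u_a\rangle\to1
\quad\text{as }|a|\to\infty .
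\]
By \eqref{prodp} and \eqref{p+h}, for large $|a|$ there is $t_a$ with $|t_a|\le2|\delta(a)|$ such that $p(U_a+t_ak_a)=p(u)+p(\tilde u)$. Then \eqref{nobinding} gives
\[
J_c(U_a+t_ak_a)\ge J_c(u)+J_c(\tilde u).
\]
On the other hand, $|J_c'(U_a)k_a|\le Cr(a)$ by \eqref{prodeq}. The higher order terms in the expansion of $J_c$ at $U_a$ are bounded uniformly in $a$, because $U_a$ is bounded in $L^\infty$ and $1-|U_a|^2$ is bounded in $L^2$. Using \eqref{prodJ}, we obtain
\[
J_c(U_a+t_ak_a)\le J_c(u)+J_c(\tilde u)+I(a)+C\big(r(a)^2+|t_a|\,r(a)+t_a^2\big).
\]
Thus, for large $|a|$,
\begin{equation}\label{Ilower}
I(a)\ge-C\big(r(a)^2+\delta(a)^2\big),
\end{equation}
and the right-hand side is integrable on $\R^N$.

\emph{Step 2: the far field of $I$.} By \eqref{four},
\[
\wh I=\wh j\cdot\overline{\wh{\tilde\jmath}}-\frac14M_0\,\wh\eta\,\overline{\wh{\tilde\eta}}
=\Pi\wh G\cdot\overline{\wh{\tilde G}}-\frac14M_c\,\wh\eta\,\overline{\wh{\tilde\eta}}
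=\Pi\wh G\cdot\overline{\wh{\tilde G}}-\frac{S\,\overline{\tilde S}}{M_c}.
\]
The first expression is integrable and the last one is bounded, so $I\in L^2$. By Lemma~\ref{lem:fourier}, $\wh I(\xi)-\Lambda(\omega)\to0$ as $\xi\to0$, where $\Lambda$ is given by \eqref{Lambda} with $P=P(u)$ and $\tilde P=P(\tilde u)$. Lemma~\ref{lem:far} therefore applies to $F=I$.

The resulting function $\Omega$ is nonzero and has zero mean, so it is negative on an open set. Choose $\chi\ge0$ in $C_0^\infty(\R^N\setminus\{0\})$, not identically zero, and supported in the corresponding cone. Then
\[
\lim_{R\to\infty}\int I(a)\chi(a/R)\,da<0 .
\]
But this limit is nonnegative by \eqref{Ilower} and dominated convergence, a contradiction.
\end{proof}

\subsection{Passing to the limit}
\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $\{u_n\}$ be a minimizing sequence for $q$, no subsequence of which has the convergence required in $(\boC_q)$. We extract subsequences without relabeling.

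Since $\Emin(q)<c_Lq$, inequality \eqref{vanish} is impossible. By Lemma~\ref{lem:alt}, after translations, $u_n$ converges in $L^2_\loc$ to a nonconstant $u\in\boE$. There is a remainder $r_n$ with $E(r_n)\to e$ and $p(r_n)\to\bar q$, where
\[
\Emin(q)=E(u)+e,\qquad q\le p(u)+\bar q .
\]
If $e=0$, then $\bar q=0$, $u\in\boS_q$ and $d(u_n,u)\to0$, which we have excluded. So $e>0$.

By continuity, $e\ge\Emin(\bar q)$. Hence
\[
\Emin(q)\le\Emin(p(u))+\Emin(\bar q)\le E(u)+e=\Emin(q).
\]
It follows that $\Emin(p(u))=E(u)>0$, so $u$ is a minimizer. Let $c$ be its speed. Since $E(u)<\Emin(q)$, we have $p(u)<q$, and therefore $\bar q>0$. We claim that $c=c_L$, and we apply Lemma~\ref{lem:alt}(i) to $\{r_n\}$.

If $\{r_n\}$ satisfies \eqref{vanish}, then $e\ge c_L\bar q$. For small $t>0$, \eqref{touch} gives
\[
\Emin(q)\le\Emin(p(u)+t)+c_L(\bar q-t)\le\Emin(q)+(c-c_L)t+O(t^2).
\]
Thus $c=c_L$.

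Otherwise, some translates of $r_n$ converge to a nonconstant $\tilde u\in\boE$. By Lemma~\ref{lem:alt}(ii), there are $\tilde q\in\R$ and $\tilde e\ge\Emin(\tilde q)$ such that $e=E(\tilde u)+\tilde e$ and $\bar q=p(\tilde u)+\tilde q$. Then
\[
E(u)+E(\tilde u)+\tilde e=\Emin(q)\le\Emin\big(p(u)+p(\tilde u)\big)+\Emin(\tilde q).
\]
So \eqref{nobinding} holds, and $c=c_L$ by Proposition~\ref{prop:binding}.

The claim is proved, and $u\in\boS_{q'}$ with $q'=p(u)\in(0,q)$. Finally, for small $h>0$,
\[
\Emin(q-h)\le\Emin(p(u)-h)+\Emin(\bar q)\le\Emin(q)-c_Lh+O(h^2).
\]
Together with the Lipschitz bound, this shows that the left derivative of $\Emin$ at $q$ equals $c_L$.
\end{proof}

\subsection{Large momenta and the equality constraint}
\begin{proof}[Proof of Theorem~\ref{thm:large}]
Let $0<h<q/2$, and define $\lambda>1$ by $\lambda^{N-1}=q/(q-h)$. If $p(u)\ge q-h$, then $p(u(\cdot/\lambda))\ge q$. By \ref{H3},
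\[
\Emin(q)\le E(u(\cdot/\lambda))\le\lambda^N\big(E(u)+C(\lambda-1)\norm{\eta}_2^2\big).
\]
We use Lemma~\ref{lem:coer}, take the infimum over $u$, and then use \eqref{growth}. For $q\geq 2$ this gives
\begin{equation}\label{slope}
\limsup_{h\to0^+}\frac{\Emin(q)-\Emin(q-h)}h\le C\,\frac{\Emin(q)+\Emin(q)^{7/4}}q\le Cq^{-1/8}(\ln q)^2 .
\end{equation}
For large $q$ the right-hand side is less than $c_L$, so $(\boC_q)$ holds by Theorem~\ref{thm:general}.

Let $u\in\boS_q$ have speed $c$. If $c>0$, then $p(u)=q$, and by \eqref{touch} the speed is bounded by the left-hand side of \eqref{slope}. Finally, if $\inf|u|>0$, then $j/|u|^2$ is curl-free, so $\eta j/|u|^2$ is admissible. Hence
\[
2q\inf|u|\le\norm{\eta}_2\norm{\nabla u}_2\le C\big(\Emin(q)+\Emin(q)^{11/8}\big)=o(q).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:exact}]
Let $E_{\rm p}(u)=\frac14\int V\eta$. This quantity is positive on $\boS_q$. Otherwise $V=0$, so $\Delta u+ic\partial_1u=0$, and the Fourier transform of $\nabla u\in L^2$ would be supported on a null set. By $(\boC_q)$, there is $\kappa>0$ such that $E_{\rm p}(v)\ge\kappa$ whenever $p(v)\ge q$ and $E(v)\le\Emin(q)+\kappa$.

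Let $\lambda>1$ be close to $1$, and let $v$ be almost optimal for $\Emin(\lambda^{N-1}q)$. By \ref{H4},
\[
\Emin(q)\le E(v(\lambda\,\cdot))\le E(v)-(1-\lambda^{\gamma-N})\kappa .
\]
Hence $\Emin(\lambda^{N-1}q)-\Emin(q)\ge(1-\lambda^{\gamma-N})\kappa$. On the other hand, if $u\in\boS_q$ has speed $c$, then \eqref{touch} and monotonicity give $\Emin(q+t)-\Emin(q)\le ct+O(t^2)$. Therefore $c>0$, and $p(u)=q$ by Lemma~\ref{lem:min}.
\end{proof}

\section{Nonexistence at the Landau speed in the plane}
In this section $N=2$ and \ref{H2} holds. Then $2Q(\xi)=c_s^2|\xi|^2$. Since $\wh\W$ is even, \ref{H2} at the origin gives
\begin{equation}\label{origin}
\wh\W(\xi)\le\wh\W(0)+C|\xi|^2 .
\end{equation}

\begin{proposition}\label{prop:landau}
No minimizer has speed $c_L$.
\end{proposition}
\begin{proof}
Suppose that $u$ is a minimizer with speed $c=c_L$. Then $M_c\ge0$.

\emph{Case 1: $c_L=c_s$.} On the region $\{|\omega_2|\le|\xi|\le r\}$, we have $M_c\le C|\xi|^2$ by \eqref{origin}. If $r$ is small, Lemma~\ref{lem:fourier} gives $|S|\ge m/2$ there. By \eqref{four}, $|\wh\eta|\ge C^{-1}|\xi|^{-2}$ on this region. Therefore $\norm{\wh\eta}_2^2\ge C^{-1}\int_0^rt^{-2}\,dt=\infty$, which is absurd.

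\emph{Case 2: $c_L<c_s$.} Now $D_c$ is positive definite. By continuity of $\wh\W$, the infimum defining $c_L$ is attained at some $k$ with $k_1\ne0$. With $\kappa=k/|k|$, this means that
\begin{equation}\label{roton}
|k|^2+2\wh\W(k)=c^2\kappa_1^2 .
\end{equation}
We will contradict the sign of $J_c''(u)$ by placing a wave packet of frequency $k$ far from the origin.

Let $\nu=|u|^2$. For real $\zeta,\psi\in C_0^\infty(\{\nu>1/2\})$, consider $u_t=u(1-t\zeta/\nu)^{1/2}e^{it\psi}$. Its density is $\nu_t=\nu-t\zeta$, and its current on $\{\nu>1/2\}$ is $j_t=\nu_t(j/\nu+t\nabla\psi)$. On this set $|\nabla u_t|^2=|\nabla\nu_t|^2/(4\nu_t)+|j_t|^2/\nu_t$, and $p(u_t)-p(u)=-\frac12\int(j_t-j)\cdot e_1$. The first derivative of $p(u_t)$ and the second derivative of $J_c(u_t)$ at $t=0$ are therefore
\begin{align*}
\ell(\zeta,\psi)&=\frac12\int\Big(\frac{j_1}\nu\zeta-\nu\,\partial_1\psi\Big),\\
H(\zeta,\psi)&=\frac14\int\nu\Big|\nabla\frac\zeta\nu\Big|^2+\frac12\int(\W*\zeta)\bar\zeta+\int\nu|\nabla\psi|^2
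-\Re\int\bar\zeta\Big(\frac{2j}\nu+ce_1\Big)\cdot\nabla\psi .
\end{align*}
Since $J_c'(u)=0$, Lemma~\ref{lem:min} gives
\begin{equation}\label{Hpos}
H(\zeta,\psi)\ge0\quad\text{whenever}\quad\ell(\zeta,\psi)=0 .
\end{equation}
Taking real and imaginary parts, \eqref{Hpos} extends to complex-valued $\zeta$ and $\psi$.

For $\chi\in C_0^\infty(\R^2\setminus\{0\};\C)$ and large $R$, we choose
\[
\zeta=\chi(x/R)e^{ik\cdot x},\qquad\psi=-i\mu\zeta,\qquad\mu=\frac{ck_1}{2|k|^2}.
\]
Let $H_0$ be the form obtained from $H$ by setting $\nu=1$ and $j=0$. Then $H_0(\zeta,\psi)=(2\pi)^{-2}\int T|\wh\zeta|^2$, where
\[
T(\xi)=\frac14|\xi|^2+\frac12\wh\W(\xi)+\mu^2|\xi|^2-c\mu\xi_1=\frac14M_c(\xi)+\Big(\mu|\xi|-\frac c2\omega_1\Big)^2 .
\]
Thus $T\ge0$ and $T(k)=0$. By \ref{H2}, $T(k+h)\le T(k+h)+T(k-h)-2T(k)\le C_0|h|^2$. Since the Dirichlet integral is scale invariant in the plane,
\begin{equation}\label{H0bound}
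H_0(\zeta,\psi)\le C_0\int|\nabla\chi|^2 .
\end{equation}

Next, $\nabla\zeta=ik\zeta+O(1/R)$ and $\nabla|\zeta|^2=O(1/R)$. Expanding $H-H_0$ and using \eqref{roton}, we get
\begin{equation}\label{Hdiff}
H(\zeta,\psi)-H_0(\zeta,\psi)=\int F(x)|\chi(x/R)|^2dx+o(1),
\end{equation}
where
\[
F=\Big(\frac14-\mu^2\Big)|k|^2\eta-2\mu\,k\cdot j=-\frac12\wh\W(k)\,\eta-c\kappa_1\,\kappa\cdot j .
\]
Indeed, with $g=|\eta|+|\nabla\eta|+|j|\in L^2$, the error is at most $C\int_{\operatorname{supp}\zeta}(g/R+g^2)$. This tends to zero, because the support of $\zeta$ has area $O(R^2)$ and moves off to infinity.

By Lemma~\ref{lem:fourier}, as $\xi\to0$, the function $\wh F$ is asymptotic to
\[
2c\kappa_1\,\kappa\cdot\Pi P-\frac{s_{m,P}(\omega)}{D_c(\omega)}\Big(\wh\W(k)+c^2\kappa_1\omega_1\,\kappa\cdot\omega\Big),\qquad P=P(u).
\]
This is the function $\Lambda$ in \eqref{Lambda}, with
\[
\tilde P=\frac c2\kappa_1\kappa,\qquad\tilde m=\wh\W(k)+c^2\kappa_1^2 .
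\]
Since $\tilde P_1>0$ and $\tilde m>0$, Lemma~\ref{lem:far} applies. Together with \eqref{H0bound} and \eqref{Hdiff}, it gives
\begin{equation}\label{Hlimit}
H(\zeta,\psi)\le\mathfrak h(\chi)+o(1),\qquad
\mathfrak h(\chi)=\int\Big(C_0|\nabla\chi|^2+\frac{\Omega(x/|x|)}{|x|^2}|\chi|^2\Big).
\end{equation}
The error is uniform when $\chi$ ranges over a bounded subset of a finite dimensional space.

In polar coordinates $(r,\varphi)$, take $\chi=a(\ln r)\Theta(\varphi)$, with $a\in C_0^\infty(\R)$ real and $\Theta=1-\varepsilon\Omega$. Then
\[
\mathfrak h(\chi)=C_0\int a'^2\int\Theta^2+\int a^2\int\big(C_0\Theta'^2+\Omega\Theta^2\big).
\]
As $\Omega$ has zero mean, the last integral equals $-2\varepsilon\int\Omega^2+O(\varepsilon^2)$, which is negative for small $\varepsilon>0$. Choosing $a$ slowly varying, we get $\mathfrak h(\chi)<0$. A dilate of $\chi$ with disjoint support has the same property. Hence $\mathfrak h$ is negative definite on a complex space of dimension two.

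For each large $R$, the unit sphere of this space contains a function $\chi$ for which $\ell(\zeta,\psi)=0$. By \eqref{Hlimit}, $H(\zeta,\psi)<0$ if $R$ is large enough. This contradicts \eqref{Hpos}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
Statement (i) follows from Theorem~\ref{thm:general}, Lemma~\ref{lem:min} and Proposition~\ref{prop:landau}.

Let $0<q<q_*$ and $u\in\boS_q$. Near $q$, the function $\Emin$ is linear with slope $c_L$. Thus $p(u)=q$, and \eqref{touch} gives $c=c_L$. This contradicts Proposition~\ref{prop:landau} and proves (ii).

For (iii), we use the Kadomtsev--Petviashvili scaling, as in \cite{BGS,CM}. Let $c=c_s=c_L$ and $\varphi\in C_0^\infty(\R^2;\R)$. Define $u_\varepsilon=(1-\eta)^{1/2}e^{i\theta}$, with
\[
\eta=\varepsilon^2(\partial_1\varphi)(\varepsilon x_1,\varepsilon^2x_2),\qquad
\theta=\frac c2\,\varepsilon\,\varphi(\varepsilon x_1,\varepsilon^2x_2).
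\]
Then $\partial_1\theta=c\eta/2$ and $p(u_\varepsilon)=\frac c4\int\eta^2=\frac c4\varepsilon\int(\partial_1\varphi)^2$. By \eqref{origin}, $\frac14\int V\eta\le\frac{c^2}8\int\eta^2+C\int|\nabla\eta|^2$. The terms in $\int\eta^2$ cancel in $J_c(u_\varepsilon)$, and we obtain
\[
J_c(u_\varepsilon)\le\varepsilon^3\Big(C\int\big((\partial_1^2\varphi)^2+(\partial_2\varphi)^2\big)-\frac{c^2}8\int(\partial_1\varphi)^3+o(1)\Big),
\]
with $C$ independent of $\varphi$. Take for $\varphi$ a large multiple of a function with $\int(\partial_1\varphi)^3>0$. Then $E(u_\varepsilon)<c_Lp(u_\varepsilon)$ for small $\varepsilon$, while $p(u_\varepsilon)\to0^+$. Hence $q_*=0$.
\end{proof}

\section{Orbital stability}
We recall the Cauchy theory in \cite[Theorem 1.2, Propositions 1.3 and 1.7]{dL1}. Assume that $N\in\{2,3\}$, that $\wh\W\ge0$, and that convolution with $\W$ is bounded on $L^2$ and on $L^3$. Let $\Phi$ be smooth, with $|\Phi|=1$ and $\nabla\Phi\in H^k$ for all $k$. For every $h_0\in H^1$, equation \eqref{NGP} has a unique solution $\Psi=\Phi+h$ with $h\in C(\R;H^1)$ and $h(0)=h_0$. It depends continuously on $h_0$ and conserves $E$. If $h_0\in H^2$, then $h\in C(\R;H^2)\cap C^1(\R;L^2)$. By Lemma~\ref{lem:lift}, this covers every initial datum in $\boE$.

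The momentum is also conserved. For $h_0\in H^2$, identity \eqref{p+h} and the parity of $\W$ give
\[
\frac d{dt}p(\Psi)=-\int\langle\partial_1\Psi,\Delta\Psi+V\Psi\rangle=\frac12\int V\,\partial_1\eta=0 .
\]
The general case follows by density.

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
Otherwise, there are $\varepsilon>0$, solutions $\Psi_n$ and times $t_n$ such that $d(\Psi_n(0),\boS_q)\to0$ and $d(\Psi_n(t_n),\boS_q)\ge\varepsilon$. By $(\boC_q)$, after translations and extraction, $d(\Psi_n(0),u)\to0$ for some $u\in\boS_q$. In particular, $E(\Psi_n(0))\to E(u)$.

Along a subsequence, $\Psi_n(0)\to u+\beta$ in $L^2_\loc$, where $\beta$ is a constant and $|u+\beta|=|u|$. If $\beta\ne0$, then $u$ takes its values in a line of $\C$. In that case $j$ is a gradient and $p(u)=0$, which is false. So $\beta=0$, and Lemma~\ref{lem:alt}(ii) gives $p(\Psi_n(0))\to p(u)\ge q$.

By the conservation laws, $\{\Psi_n(t_n)\}$ is a minimizing sequence for $q$. Since $d$ and $\boS_q$ are translation invariant, this contradicts $(\boC_q)$.
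\end{proof}

\section{Proofs of the examples}
\begin{proof}[Proof of Theorem~\ref{thm:ex}]
The symbols in \eqref{ex1} and \eqref{ex2} are smooth, bounded and positive, and $\xi\cdot\nabla\wh\W$ is bounded. For \eqref{ex2}, positivity follows from $36^2<4\cdot2687$. Hence \ref{H0}--\ref{H3} hold. These kernels are integrable, so they act boundedly on $L^3$.

The symbols in \eqref{ex1} are radially decreasing, so \ref{H4} holds with $\gamma=0$. If $\lambda\le1/2$, they satisfy $|\xi|^2+2\wh\W\ge2$, and therefore $c_L=c_s=\sqrt2$. For \eqref{ex2}, setting $t=|\xi|^2$, we find
\[
e^{30t}\Big(\xi\cdot\nabla\wh\W-\frac95\wh\W\Big)=-\frac95+tB(t),\qquad B(t)=-67.2+8071.4\,t-161220\,t^2 .
\]
Since $B\le34$ everywhere and $B<0$ for $t\ge1/20$, the right-hand side is negative. Thus \ref{H4} holds with $\gamma=9/5$.

The symbol \eqref{ex3} equals $Q(\omega)$, where $Q(\xi)=(1-\epsilon)|\xi|^2+3\epsilon(e\cdot\xi)^2$ is positive definite. It is homogeneous of degree zero, so \ref{H3} and \ref{H4} hold. It is a combination of the identity and of second order Riesz transforms, and hence is bounded on $L^3$.

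The conclusions now follow from Theorems~\ref{thm:plane}, \ref{thm:large} and \ref{thm:stab}, and Proposition~\ref{prop:exact}.
\end{proof}

\section*{Appendix}
\begin{proof}[Proof of Lemma~\ref{lem:lift}]
Let $w_n$ be the convolution of $u_n$ with a fixed compactly supported mollifier. Then $\{u_n-w_n\}$ is bounded in $H^1$, and $\{\nabla w_n\}$ is bounded in every $H^k$. Since $\big||w_n|-1\big|\le\big|1-|u_n|^2\big|+|u_n-w_n|$, Lemma~\ref{lem:coer} shows that $\{|w_n|-1\}$ is bounded in $L^2$. The functions $w_n$ are uniformly Lipschitz. Hence they are uniformly bounded, and the sets $\{|w_n|\le1/2\}$ are covered by a bounded number of unit balls.

We pass to a subsequence and group the balls that remain at bounded distance from each other. This gives $R>0$, an integer $L\geq 0$ and points $x_n^1,\dots,x_n^L$, with $|x_n^l-x_n^{l'}|\to\infty$ for $l\ne l'$, such that $|w_n|>1/2$ on
\[
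O_n=\R^N\setminus\bigcup_{l=1}^L B(x_n^l,R).
\]

If $N=3$, then $O_n$ is simply connected for large $n$. If $N=2$, there are $R_n\to\infty$ such that $w_n$ has the same degree on all circles $\partial B(x_n^l,t)$ with $R\le t\le R_n$. A nonzero degree would give $\int|\nabla w_n|^2\ge\frac\pi2\ln(R_n/R)$. So all the degrees vanish for large $n$. In both cases $w_n=|w_n|e^{i\phi_n}$ on $O_n$, and $\nabla\phi_n=\Im(\nabla w_n/w_n)$ is bounded in every $H^k(O_n)$.

On each annulus $R<|x-x_n^l|<R+1$, we use a fixed cut-off function to interpolate between $\phi_n$ and its mean value on the annulus. We extend it by this constant inside the ball. The new function $\phi_n$ is smooth on $\R^N$, and $\{\nabla\phi_n\}$ is bounded in every $H^k$. Define
\[
v_n=u_ne^{-i\phi_n}-1=(u_n-w_n)e^{-i\phi_n}+(w_ne^{-i\phi_n}-1).
\]
The first term is bounded in $H^1$. The second one equals $|w_n|-1$ outside the balls $B(x_n^l,R+1)$, and is bounded in $C^1$ inside them. Hence $\{v_n\}$ is bounded in $H^1$.

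Finally, suppose that all local limits of translates of $u_n$ are constant. By Fatou's lemma they have modulus one. Since any sequence of translates is precompact in $L^2_\loc$, it follows that
\[
\big\lVert|w_n|-1\big\rVert_\infty+\norm{\nabla w_n}_\infty+\sup_K\norm{u_n-w_n}_{L^2(K)}\to0,
\]
where $K$ ranges over unit cubes. We may then take $L=0$. Thus $\nabla\phi_n\to0$ in $L^\infty$, hence in $L^4$. Moreover $\sup_K\norm{v_n}_{L^2(K)}\to0$, so $v_n\to0$ in $L^4$ by \eqref{cubes}.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{AL} I.~Anapolitanos and M.~Lewin. Compactness of molecular reaction paths in quantum mechanics. \emph{Arch. Ration. Mech. Anal.} 236 (2020).
\bibitem{BeRu} J.~Bellazzini and D.~Ruiz. Finite energy traveling waves for the Gross--Pitaevskii equation in the subsonic regime. \emph{Amer. J. Math.} 145 (2023).
\bibitem{BR} N.~G. Berloff and P.~H. Roberts. Motions in a Bose condensate VI. Vortices in a nonlocal model. \emph{J. Phys. A} 32 (1999).
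\bibitem{BGS} F.~B\'ethuel, P.~Gravejat and J.-C. Saut. Travelling waves for the Gross--Pitaevskii equation II. \emph{Comm. Math. Phys.} 285 (2009).
\bibitem{BOS} F.~B\'ethuel, G.~Orlandi and D.~Smets. Vortex rings for the Gross--Pitaevskii equation. \emph{J. Eur. Math. Soc.} 6 (2004).
\bibitem{BS} F.~B\'ethuel and J.-C. Saut. Travelling waves for the Gross--Pitaevskii equation I. \emph{Ann. Inst. H. Poincar\'e Phys. Th\'eor.} 70 (1999).
\bibitem{CL} T.~Cazenave and P.-L. Lions. Orbital stability of standing waves for some nonlinear Schr\"odinger equations. \emph{Comm. Math. Phys.} 85 (1982).
\bibitem{CM} D.~Chiron and M.~Mari\c{s}. Traveling waves for nonlinear Schr\"odinger equations with nonzero conditions at infinity. \emph{Arch. Ration. Mech. Anal.} 226 (2017). arXiv:1203.1912.
\bibitem{CS} J.-C. Cuenin and H.~Siedentop. Dipoles in graphene have infinitely many bound states. \emph{J. Math. Phys.} 55 (2014). arXiv:1403.7160.
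\bibitem{dL1} A.~de Laire. Global well-posedness for a nonlocal Gross--Pitaevskii equation with non-zero condition at infinity. \emph{Comm. Partial Differential Equations} 35 (2010). arXiv:0907.5227.
\bibitem{dL2} A.~de Laire. Nonexistence of traveling waves for a nonlocal Gross--Pitaevskii equation. \emph{Indiana Univ. Math. J.} 61 (2012). arXiv:1105.2726.
\bibitem{dLDL} A.~de Laire, G.~Dujardin and S.~L\'opez-Mart\'inez. Numerical computation of dark solitons of a nonlocal nonlinear Schr\"odinger equation. arXiv:2304.02334.
\bibitem{dLL} A.~de Laire and S.~L\'opez-Mart\'inez. Existence and decay of traveling waves for the nonlocal Gross--Pitaevskii equation. \emph{Comm. Partial Differential Equations} 47 (2022). arXiv:2111.05828.
\bibitem{dLM} A.~de Laire and P.~Mennuni. Traveling waves for some nonlocal 1D Gross--Pitaevskii equations with nonzero conditions at infinity. \emph{Discrete Contin. Dyn. Syst.} 40 (2020).
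\bibitem{Ge} P.~G\'erard. The Gross--Pitaevskii equation in the energy space. \emph{Contemp. Math.} 473 (2008).
\bibitem{Gr1} P.~Gravejat. Limit at infinity and nonexistence results for sonic travelling waves in the Gross--Pitaevskii equation. \emph{Differential Integral Equations} 17 (2004).
\bibitem{Gr2} P.~Gravejat. Asymptotics for the travelling waves in the Gross--Pitaevskii equation. \emph{Asymptot. Anal.} 45 (2005).
\bibitem{GLQW} C.~Gui, S.~Lai, G.~Qin and J.~Wei. Planar Gross--Pitaevskii traveling waves at every subsonic speed. arXiv:2609.08906.
\bibitem{JPR} C.~A. Jones, S.~J. Putterman and P.~H. Roberts. Motions in a Bose condensate V. \emph{J. Phys. A} 19 (1986).
\bibitem{JR} C.~A. Jones and P.~H. Roberts. Motions in a Bose condensate IV. \emph{J. Phys. A} 15 (1982).
\bibitem{LT} E.~H. Lieb and W.~E. Thirring. Universal nature of van der Waals forces for Coulomb systems. \emph{Phys. Rev. A} 34 (1986).
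\bibitem{Li} P.-L. Lions. The concentration-compactness principle in the calculus of variations. The locally compact case. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 1 (1984).
\bibitem{Ma} M.~Mari\c{s}. Traveling waves for nonlinear Schr\"odinger equations with nonzero conditions at infinity. \emph{Ann. of Math.} 178 (2013).
\bibitem{PR} Y.~Pomeau and S.~Rica. Model of superflow with rotons. \emph{Phys. Rev. Lett.} 71 (1993).
\bibitem{St} E.~M. Stein. \emph{Singular Integrals and Differentiability Properties of Functions}. Princeton University Press, 1970.
\end{thebibliography}
\end{document}
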